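\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
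\title{Analog of the Berger--Simons theorem for geometries with skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact connected groups $G\subset\SO(n)$ for which the $G$-structures admitting a connection with totally skew-symmetric torsion depend locally on finitely many constants. No further condition is imposed on the torsion or on the curvature. An irreducible group has this property if and only if it is not transitive on the unit sphere. An arbitrary group has it if and only if it contains none of three explicit linear groups, $\SO(2)$, $\SU(2)$ and $\Spin(6)$. Replacing $\Spin(6)$ by $\Spin(9)$ gives the criterion for real analyticity. In particular, the nearly integrable $\SO(3)\times\SO(3)$ structures in dimension nine are parametrized by a real algebraic set, and an analog of selfduality is determined by its torsion and curvature at one point.
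\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In dimension four the splitting $\so(4)=\su(2)\oplus\su(2)$ divides the curvature into two halves, and leads to the selfdual geometries of \cite{AHS}. These are plentiful: locally they depend on arbitrary functions. Looking for a counterpart with structure group $H\times H$ in higher dimensions, Fino and Nurowski \cite{FN} studied the irreducible $\SO(3)\times\SO(3)\subset\SO(9)$. They call such a structure \emph{nearly integrable} if its invariant cubic tensor is Killing, and they prove that this holds exactly when the structure is preserved by a connection with totally skew-symmetric torsion. They call it an \emph{analog of selfduality} if exactly one half of the curvature of this connection vanishes.

The analogs of selfduality found in \cite{FN} have torsion of special types. They turn out to depend on finitely many constants, although no symmetry was assumed. The examples in the parallel theory in dimension five \cite{BN} also come in finite dimensional families. One would like to know whether this is an accident of the methods or a property of the groups, and for which groups a theory as rich as selfduality can exist.

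Without torsion the answer is the theorem of Berger \cite{Be} and Simons \cite{Si}. If the holonomy group is irreducible and not transitive on the unit sphere, then $\nabla R=0$, so the metric is determined by its curvature at one point. Connections with skew torsion have been studied for many individual groups, see \cite{Fr,Gu,Nu}, but the general results known to us all need an extra hypothesis. Flat connections were classified by Cartan and Schouten, see \cite{AF}. The torsion is assumed parallel in \cite{CS,CMS,Ni}, closed in \cite{St}, and both in \cite{MS}. The Berger-type theorem of \cite{Re} concerns the group generated by the torsion rather than the holonomy group.

In this paper we answer the question for every compact connected $G\subset\SO(n)$, with no such hypothesis. We call a $G$-structure preserved by a connection with totally skew-symmetric torsion a \emph{$G$-geometry}. Four linear groups play a role:
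\begin{equation}\label{models}
\begin{array}{ll}
\SO(2)\ \text{on}\ \R^2,\qquad& \Spin(6)=\SU(4)\ \text{on}\ \R^8\oplus\R^6,\\[2pt]
\SU(2)\ \text{on}\ \R^4,& \Spin(9)\ \text{on}\ \R^{16}.
\end{array}
\end{equation}
We say that $G$ \emph{contains} one of them if a subgroup of $G$ acts in the indicated way on a subspace of $\R^n$, and trivially on its orthogonal complement. Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item \emph{$G$-geometries are determined by a finite jet at one point if and only if $G$ contains none of $\SO(2)$, $\SU(2)$, $\Spin(6)$.}
\item \emph{All $G$-geometries are real analytic if and only if $G$ contains none of $\SO(2)$, $\SU(2)$, $\Spin(9)$.}
\item \emph{For irreducible $G$, each of these properties holds if and only if $G$ is not transitive on the unit sphere.}
\end{itemize}
Thus the dichotomy of Berger and Simons survives the introduction of arbitrary skew torsion, with $\Spin(9)$ now on the flexible side. Among the irreducible groups locally of the form $H\times H$, only $\SO(4)$ carries geometries depending on arbitrary functions.

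The proof starts from the observation behind \cite{BN,FN}, that every $G$-invariant polynomial gives a Killing tensor. At the level of symbols this becomes a divisibility property of polynomials, and we show that it can be resolved by means of harmonic invariants. We also use the skew-torsion holonomy theorem of Nagy \cite{Na} and Olmos--Reggiani \cite{OR}.

Section \ref{sinv} contains the facts on invariant polynomials, and in Section \ref{spairs} we classify the groups whose structure equations have characteristics. In Section \ref{sgeom} we pass to geometry, using classical tools for overdetermined systems \cite{Sp} and for Cartan's structure equations \cite{Br,FS}. In the finitely determined case we show that germs of $G$-geometries correspond to the $G$-orbits in a real algebraic set, and we bound $\nabla R$ on complete manifolds by a quantity which vanishes with the torsion. We do not list the points of this algebraic set. In Section \ref{sself} we prove that in many cases, including the analogs of selfduality, the torsion and curvature at one point already determine the geometry. The last section gives the examples which show that the criteria are sharp.

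\section{Invariant polynomials and skew prolongations}\label{sinv}

Throughout, $G\subset\SO(V)$ is a compact connected group with Lie algebra $\g$, and $V=\R^n$. We extend the scalar product complex bilinearly to $V_\C$, and for $\xi\in V_\C$ we write $\xi^\perp\subset V_\C$ for the orthogonal hyperplane. We identify 2-forms with skew maps, so that
$$(x\wedge y)v=\la x,v\ra y-\la y,v\ra x .$$
For a 3-form $\sigma$ we put $\la\sigma_xy,z\ra=\la\sigma(x,y),z\ra=\sigma(x,y,z)$. Every 3-dimensional subspace meets a hyperplane in dimension at least two. Hence
\begin{equation}\label{hyper}
\sigma(x,y)=0\ \text{ for all }x,y\in\xi^\perp\quad\Longrightarrow\quad\sigma=0 .
\end{equation}
The \emph{skew prolongation} of $\g$ is
$$\g^\wedge=\{\sigma\in\Lambda^3V:\ \sigma_x\in\g\ \text{ for all }x\in V\}.$$
If $V=U\oplus W$ is an invariant orthogonal splitting and $\sigma\in\g^\wedge$, then $\sigma(\cdot,U,W)=0$. So $\sigma$ is the sum of a form on $U$ and a form on $W$.

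\begin{theorem}[\cite{Na}, {\cite[Theorem 1.4]{OR}}]\label{stht}
Let $G$ be irreducible, with $\g^\wedge\neq0$. Then either $G=\SO(V)$, or $\g$ is simple, $V$ is its adjoint representation, and $\g^\wedge$ is spanned by the Cartan 3-form.
\end{theorem}

The connected groups transitive on a sphere are \cite[7.13]{Bes}
$$\SO(m),\ \mathbf U(m),\ \SU(m),\ \Sp(m),\ \Sp(m)\mathbf U(1),\ \Sp(m)\Sp(1),\ \mathbf G_2,\ \Spin(7),\ \Spin(9).$$
In the sense of \eqref{models}, each of them other than $\Spin(9)$ contains $\SO(2)$ or $\SU(2)$. The group $\Spin(9)$ contains $\Spin(6)$, since the stabilizer $\Spin(7)$ of a vector acts on $\R^{16}$ as $\R\oplus\R^7\oplus\R^8$.

We shall use Borel's fixed point theorem several times: a nonempty $G_\C$-invariant projective variety has a point fixed by a Borel subgroup. In a projectivized representation such a point is a highest weight line.

\begin{lemma}\label{ranktwo}
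If $\g_\C$ has an element of rank two, then $G$ contains $\SO(2)$ or $\SU(2)$.
\end{lemma}
\begin{proof}
Skew maps have even rank, so the elements of rank two form a closed subvariety of $\mathbb P\g_\C$. By Borel's theorem one of them is central or is a root vector. A central element of rank two acts nontrivially on just one pair of conjugate weight lines of the centre. It is then a multiple of the infinitesimal rotation of a real plane. For a root vector of rank two, the nontrivial part of $V_\C$ under the corresponding $\su(2)$ is $\C^3$ or $\C^2\oplus\C^2$. In the first case $G$ contains $\SO(2)\subset\SO(3)$, and in the second it contains $\SU(2)$.
\end{proof}

Let $\hat G\supset G$ be the group of orthogonal maps which fix all $G$-invariant polynomials, and let $\hat\g$ be its Lie algebra. The invariants separate the orbits, so $G$ and $\hat G$ have the same orbits and the same invariant subspaces. The next proposition is the point where transitivity enters.

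\begin{proposition}\label{harm}
Let $n\geq2$, and let $G$ be irreducible and not transitive on the unit sphere. Then for every nonzero $\xi\in V_\C$ there is an invariant polynomial $p$ such that $\partial_\xi p$ does not vanish identically on $\xi^\perp$.
\end{proposition}
\begin{proof}
The vectors $\xi$ for which this fails define an invariant projective variety. Suppose it is not empty. Then it contains a highest weight vector $\xi$, which is null because its weight is not zero. We may assume $\xi=e_1+ie_2$ with $e_1,e_2$ orthonormal. Put $\zeta=x_1+ix_2$ and $y=(x_3,\dots,x_n)$. Then $\partial_\xi=2\partial/\partial\bar\zeta$ and $\xi^\perp=\{\zeta=0\}$, where $\zeta$ and $\bar\zeta$ are independent coordinates on $V_\C$.

Let $p=\sum p_{jk}(y)\zeta^j\bar\zeta^k$ be a real harmonic invariant. Our assumption says that $p_{0k}=0$ for $k\geq1$. Harmonicity says that
$$4(j+1)(k+1)\,p_{j+1,k+1}=-\Delta_y\,p_{jk}.$$
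Hence $p_{jk}=0$ for $k>j$. Since $p_{kj}=\overline{p_{jk}}$, only the terms with $j=k$ occur. Every invariant is a sum of harmonic invariants multiplied by powers of $|x|^2$. Therefore $\hat G$ contains the orthogonal group of the plane spanned by $e_1,e_2$.

Let $U$ be a subspace of largest dimension with $\Or(U)\subset\hat G$, so that $\dim U\geq2$. Suppose $U\neq V$. Then $U$ is not invariant, and some $g\in G$ close to the identity has $gU\not\subset U$ and $gU\not\subset U^\perp$. Choose $e\in gU$ outside $U\cup U^\perp$, and put $U'=U+\R e$. The reflection in $e$ belongs to $\hat G\cap\Or(U')$ and moves $U$. So the Lie algebra of $\hat G\cap\Or(U')$ is strictly larger than $\so(U)$, which is a maximal subalgebra of $\so(U')$. This gives $\Or(U')\subset\hat G$, contrary to the choice of $U$. Thus $\hat G=\Or(V)$, and $G$ is transitive on the sphere, a contradiction.
\end{proof}

\section{Characteristic pairs}\label{spairs}

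The following notion will appear in Section \ref{sgeom} as the symbol of the Bianchi identities.

\begin{definition}
A \emph{characteristic pair} for $G$ consists of a nonzero $\xi\in V_\C$ and a linear map $a:\xi^\perp\to\g_\C$ such that
$$a_xx\in\C\xi\qquad\text{for all }x\in\xi^\perp .$$
The pair is \emph{trivial} if there is $\sigma\in\g^\wedge_\C$ with $a_x=\sigma_x$ for all $x\in\xi^\perp$.
\end{definition}

\begin{lemma}\label{division}
Let $(\xi,a)$ be a characteristic pair. Assume that $\partial_\xi p$ does not vanish identically on $\xi^\perp$, for some invariant $p$. Then there is $\sigma\in\hat\g^\wedge_\C$ with $a_x=\sigma_x$ for all $x\in\xi^\perp$.
\end{lemma}
\begin{proof}
Extend $a$ linearly to $V_\C$. Modulo $\xi$, the quadratic map $a_xx$ vanishes on $\xi^\perp$. Hence
$$a_xx=\la\xi,x\ra\,bx-q(x)\,\xi,$$
with $b$ an endomorphism and $q$ a quadratic form. Invariance of $p$ gives $dp_x(a_xx)=0$, that is
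$$q(x)\,\partial_\xi p(x)=\la\xi,x\ra\,dp_x(bx).$$
So $\la\xi,x\ra$ divides $q$, and after changing $b$ we have $a_xx=\la\xi,x\ra\,bx$. It follows that $df_x(bx)=0$ for every invariant $f$, including $f=|x|^2$. This means that $b\in\hat\g_\C$. Now $\sigma_x=a_x-\la\xi,x\ra b$ takes values in $\hat\g_\C$ and satisfies $\sigma_xx=0$, so it is a 3-form.
\end{proof}

For reducible groups one more type of pair has to be considered. It is responsible for $\Spin(6)$.

\begin{lemma}\label{mixed}
Assume that $\g_\C$ has no element of rank two. Let $U,W\subset V$ be orthogonal irreducible subspaces, let $0\neq\xi\in U_\C$, and let $a:W_\C\to\g_\C$ have the form
\begin{equation}\label{amixed}
a_w=\xi\wedge c(w)+\sigma_w,\qquad c\in\mathrm{Hom}(W_\C,U_\C),\quad\sigma\in\Lambda^3W_\C .
\end{equation}
If $\xi\wedge c\neq0$, then $G$ contains $\Spin(6)$ and $\xi$ is not real.
\end{lemma}
\begin{proof}
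Any nonzero map of the form \eqref{amixed} has $\sigma\neq0$, since there are no elements of rank two. Let $\s$ be the ideal of $\g$ complementary to the kernel of the action on $W$, and put $m=\dim W$. By Theorem \ref{stht}, either $\s$ is simple with adjoint representation $W$, or $\s\cong\so(W)$ with $m\geq4$.

The pairs $([\xi],[a])$ satisfying \eqref{amixed} form an invariant projective variety. By Borel's theorem there is such a pair $(\xi',a')$ consisting of highest weight vectors. The associated form $\sigma'$ is a highest weight vector of the same weight as $a'$.

\emph{The adjoint case.} Here $\sigma'$ is a multiple of the Cartan form, so $a'$ has highest weight zero and is invariant. Suppose $\xi'\wedge c'\neq0$. Its image is then an invariant subspace of $\Lambda^2U_\C$ of dimension $m\geq3$, and in particular $\dim U\geq3$. All its elements are divisible by every translate of $\xi'$, and two of these translates are independent. But the 2-forms divisible by two independent vectors form a line. So $\xi'\wedge c'=0$. Subtracting a multiple of $a'$ from $a$ we find that $\xi\wedge c$ takes values in $\g_\C$, a contradiction.

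\emph{The case $\s\cong\so(m)$.} Here $\sigma'=w_1\wedge w_2\wedge w_3$ for weight vectors $w_i$. In the usual notation, $w_1$ and $w_2$ have weights $\epsilon_1$ and $\epsilon_2$. The weight of $w_3$ is $-\epsilon_2$ if $m=4$, zero if $m=5$, and $\pm\epsilon_3$ if $m\geq6$. Evaluating $a'$ on the dual weight vectors we get weight vectors
$$A_{ij}=\xi'\wedge c_{ij}+w_i\wedge w_j\in\g_\C,\qquad1\leq i<j\leq3 .$$
Except for $A_{23}$ when $m=4$, they are root vectors of $\s_\C$. Each acts nontrivially on $U$, since none has rank two. In particular $\xi'$ has nonzero weight and is null. For null $\xi'$ we have $(\xi'\wedge u)\xi'=-\la\xi',u\ra\xi'$ and
\begin{equation}\label{bracket}
[\xi'\wedge u,\xi'\wedge v]=\la\xi',v\ra\,\xi'\wedge u-\la\xi',u\ra\,\xi'\wedge v .
\end{equation}
Root vectors are nilpotent, so $\la\xi',c_{ij}\ra=0$ whenever $A_{ij}$ is a root vector.

If $m=4$, then $\mathrm{ad}\,A_{23}$ has opposite nonzero eigenvalues on $A_{12}$ and $A_{13}$, whereas by \eqref{bracket} both eigenvalues equal $-\la\xi',c_{23}\ra$. If $m=5$, then $[A_{13},A_{23}]$ is a nonzero multiple of $A_{12}$, whereas by \eqref{bracket} it acts trivially on $U$. Hence $m\geq6$.

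The simple ideal $\s$ acts trivially on $(U\oplus W)^\perp$, because $A_{12}$ does. Let $\s_0\cong\so(6)\cong\su(4)$ be the subalgebra of $\s$ which acts on the span of the $w_i,\bar w_i$. The $A_{ij}$ are root vectors of $\s_0$, and they have rank two on $U_\C$. A root vector of $\mathfrak{sl}(4,\C)$ has rank one on $\C^4$ and on its dual, and rank two on $\Lambda^2\C^4$. On every other nontrivial irreducible module its rank is larger, as one sees by counting the weights which are positive on the coroot. So the nontrivial part of $U$ under $\s_0$ is $\R^6$ or $\R^8$. The first is impossible: the images of the three maps $w_i\wedge w_j$ have zero intersection, while those of the $\xi'\wedge c_{ij}$ all contain $\xi'$. Thus $G$ contains $\Spin(6)$.

It remains to show that $\xi$ is not real. The element $-1\in\Spin(6)\subset\Spin(m)$ commutes with $G$, so it acts on $U$ by a scalar. Hence $U=\R^8$ is a spin representation, and $m\leq8$. If $\xi$ were real, the real or imaginary part of some $a_w$, with $w\neq0$ real, would be an element $A\in\g$ with $Aw=0$ acting on $U$ as a plane rotation of speed $\lambda\neq0$. If $m=6$, then $\g$ acts on $U$ through $\mathfrak u(4)$, and $A$ has eigenvalues $(i\lambda,0,0,0)$ on $\C^4$. Its $\su(4)$-part then has eigenvalues $\pm i\lambda/2$ on $W_\C=\Lambda^2\C^4$. If $m=7$ or $8$, then $\g$ acts on $U$ through $\s\subset\so(8)$, and by triality $A$ has eigenvalues $\pm i\lambda/2$ on the vector representation $\R^8\supset W$. In both cases $Aw\neq0$, a contradiction.
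\end{proof}

We can now prove the algebraic form of the main result.

\begin{theorem}\label{pairs}
Assume that $G$ contains neither $\SO(2)$ nor $\SU(2)$.
\begin{enumerate}
\item If $G$ does not contain $\Spin(6)$, then every characteristic pair is trivial.
\item If $G$ does not contain $\Spin(9)$, then every characteristic pair with real $\xi$ is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove both parts by induction on $n$. There is nothing to prove if $\g=0$. For an invariant subspace $U$, let $\g_U=\g\cap\so(U)$ be the ideal acting trivially on $U^\perp$. It is the Lie algebra of a compact connected subgroup of $\SO(U)$ which satisfies the same hypotheses. Let $(\xi,a)$ be a pair.

\emph{Case 1: $V$ is irreducible.} By the list in Section \ref{sinv}, $G$ is not transitive on the sphere. Proposition \ref{harm} and Lemma \ref{division} show that $a$ is the restriction of some $\sigma\in\hat\g^\wedge_\C$. Suppose $\sigma\neq0$. Since $\hat\g\neq\so(V)$, Theorem \ref{stht} shows that $V$ is the adjoint representation of $\hat\g$. Then $\g\subset\hat\g\cong V$ is a $G$-invariant subspace, so $\g=\hat\g$. Hence the pair is trivial.

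\emph{Case 2: there is an invariant orthogonal splitting $V=U\oplus W$ with both components $\xi_U,\xi_W$ nonzero.} Lemma \ref{division} applies with $p=|x_U|^2$. So $a$ is the restriction of a form $\sigma^U+\sigma^W\in\hat\g^\wedge_\C$, where $\sigma^U$ and $\sigma^W$ are forms on $U_\C$ and $W_\C$. For $u\in U_\C\cap\xi^\perp$ we have $\sigma^U_u=a_u\in(\g_U)_\C$. Thus $(\xi_U,\sigma^U)$ is a characteristic pair for $\g_U$. By induction and \eqref{hyper}, $\sigma^U\in(\g_U)^\wedge_\C$. The same holds for $\sigma^W$, so the pair is trivial.

\emph{Case 3: $V=U\oplus W$ with $U$ irreducible, $W\neq0$ and $\xi\in U_\C$.} Let $u\in U_\C\cap\xi^\perp$ and $w\in W_\C$. The vectors $a_uu$, $a_uw+a_wu$ and $a_ww$ lie in $\C\xi$. Since $\g$ preserves the splitting, this gives
$$a_uw=0,\qquad a_ww=0,\qquad a_wu\in\C\xi .$$
By the first relation $a$ restricts to a characteristic pair for $\g_U$, which is trivial by induction. The other two say that $a_w=\xi\wedge c(w)+\sigma_w$ with $\sigma\in\Lambda^3W_\C$. The form $\sigma$ splits along a decomposition of $W$ into irreducible subspaces. By Lemma \ref{ranktwo} we may apply Lemma \ref{mixed} to each of them, and we get $\xi\wedge c=0$. So $\sigma\in\g^\wedge_\C$, and the pair is trivial.

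A decomposition of $V$ into irreducible subspaces shows that one of these three cases occurs.
\end{proof}

\section{Geometries with skew torsion}\label{sgeom}

\begin{definition}
A \emph{$G$-geometry} is a smooth $G$-structure $P\to M$ on a connected $n$-manifold which admits a $G$-connection with totally skew-symmetric torsion. It is \emph{analytic} if near each point it has an adapted coframe which is real analytic in some coordinates. We say that $G$-geometries are \emph{finitely determined} if, for some $N$, any two of them which have adapted coframes with the same $N$-jet at the origin of $\R^n$ are isomorphic near the origin.
\end{definition}

\subsection{The characteristic connection}
Let $\pi:\Lambda^3V\to\g^\wedge$ be the orthogonal projection. Two $G$-connections with skew torsion differ by a section of $\g^\wedge$, and their torsions differ by twice this section. So exactly one of them has $\pi T=0$. We call it the \emph{characteristic connection} $\nabla$. In an adapted coframe $\theta$ its connection form $\Gamma$ satisfies
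\begin{equation}\label{streq}
d\theta+\Gamma\wedge\theta=T,\qquad d\Gamma+\Gamma\wedge\Gamma=R .
\end{equation}
We regard $T$ and $R$ as functions on $P$ with values in $\Lambda^3V$ and in $\cR=\Lambda^2V\otimes\g$. With $\mathfrak S$ denoting the cyclic sum over $x,y,z$, the Bianchi identities are
\begin{align}
\cyc R(x,y)z&=\cyc\big((\nabla_xT)(y,z)+T(T(x,y),z)\big),\label{B1}\\
\cyc(\nabla_xR)(y,z)&=-\cyc R(T(x,y),z).\label{B2}
\end{align}

For $S\in V\otimes\Lambda^3V$, the expression $\la\cyc S_x(y,z),w\ra-S_w(x,y,z)$ is alternating in its four arguments. If $\cyc S_x(y,z)=0$, then $S$ is therefore a 4-form, and then $3S=0$. By a count of dimensions there is a unique linear map $L:\cR\to V\otimes\Lambda^3V$ with
$$\cyc L(r)_x(y,z)=\cyc r(x,y)z .$$
The identity \eqref{B1} takes the form
\begin{equation}\label{nablaT}
\nabla T=L(R)+Q(T),
\end{equation}
with $Q$ quadratic. Regard $r\in\cR$ as a $\g$-valued 2-form and $L(r)$ as a $\Lambda^3V$-valued 1-form, and define a linear map $\Sigma$ on $V\otimes\cR$ by
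$$\Sigma(\xi\otimes r)=\big(\xi\wedge r,\ \xi\wedge L(r),\ \xi\otimes\pi L(r)\big).$$

\begin{proposition}\label{symbol}
Every $G$-geometry satisfies
\begin{equation}\label{sigmaR}
\Sigma(\nabla R)=C(T,R),
\end{equation}
where $C$ is an equivariant polynomial depending only on $G$. If $0\neq\xi\in V_\C$ and all characteristic pairs $(\xi,a)$ are trivial, then $r\mapsto\Sigma(\xi\otimes r)$ is injective on $\cR_\C$.
\end{proposition}
\begin{proof}
The first component of \eqref{sigmaR} is \eqref{B2}. The second follows from \eqref{nablaT} and the Ricci identity
\begin{equation}\label{ricci}
\nabla^2_{x,y}-\nabla^2_{y,x}=R(x,y)-\nabla_{T(x,y)}
\end{equation}
applied to $T$. The third is the derivative of $\pi L(R)=-\pi Q(T)$.

Let $\Sigma(\xi\otimes r)=0$. Then $r=\xi\wedge a$ for some $a:V_\C\to\g_\C$, and $L(r)=\xi\otimes t$ for a 3-form $t$ with $\pi t=0$. In the definition of $L$ take $\la\xi,x\ra=1$ and $y,z\in\xi^\perp$. This gives
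$$t(y,z)=a_yz-a_zy,\qquad y,z\in\xi^\perp .$$
Pairing with $y$ we get $\la a_yy,z\ra=0$, so $(\xi,a)$ is a characteristic pair. If it is trivial, then $a$ agrees on $\xi^\perp$ with some $\sigma\in\g^\wedge_\C$, and $t=2\sigma$ by \eqref{hyper}. As $\pi t=0$, we have $\sigma=0$. So $a$ vanishes on $\xi^\perp$, and $r=0$.
\end{proof}

\subsection{Analyticity}
The absence of real characteristics is enough for regularity. The choice of gauge in the next proof follows \cite{DK,Uh}.

\begin{theorem}\label{analytic}
If $G$ contains none of $\SO(2)$, $\SU(2)$, $\Spin(9)$, then every $G$-geometry is analytic.
\end{theorem}
\begin{proof}
Near a given point choose harmonic coordinates $x^\mu$, and a smooth adapted frame $e_i=E_i^\mu\partial_\mu$ in Coulomb gauge, $d^*\Gamma=0$. Put $\Gamma_i=\Gamma(e_i)$, and take $u=(E,\Gamma,T,R)$ as the unknown. The brackets and the divergences of the $e_i$ are linear in $\Gamma$ and $T$. Write $\equiv$ for equality up to a polynomial in $u$. The forms $dx^\mu$ are closed and coclosed, so together with \eqref{streq}, \eqref{nablaT} and \eqref{sigmaR} we have
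\begin{gather*}
e_iE_j^\mu-e_jE_i^\mu\equiv0,\quad\sum_ie_iE_i^\mu\equiv0,\qquad
e_i\Gamma_j-e_j\Gamma_i\equiv0,\quad\sum_ie_i\Gamma_i\equiv0,\\
e_iT\equiv0,\qquad\Sigma\big((e_iR)_{i=1}^n\big)\equiv0 .
\end{gather*}
This system has the form $\sum\mathsf A_i\,e_iu\equiv0$, with constant matrices $\mathsf A_i$. By Theorem \ref{pairs}(2) and Proposition \ref{symbol}, the matrix $\sum\xi_i\mathsf A_i$ is injective for real $\xi\neq0$. Applying $\sum\mathsf A_j^te_j$ we obtain a determined second order elliptic system for $u$, which is polynomial in $u$ and its derivatives. Smooth solutions of such a system are real analytic \cite{Mo}.
\end{proof}

\subsection{Rigid groups}
We call $G$ \emph{rigid} if it contains none of $\SO(2)$, $\SU(2)$, $\Spin(6)$. Let $\cK^k$ be the space of homogeneous polynomial maps $r:V\to\cR$ of degree $k$ with $\Sigma(\partial r)=0$.

\begin{proposition}\label{finite}
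If $G$ is rigid, then $\cK^k=0$ for all $k\geq\binom n2\dim G$.
\end{proposition}
\begin{proof}
Put $m=\dim\cR=\binom n2\dim G$, and assume $m>0$. By Theorem \ref{pairs}(1) and Proposition \ref{symbol}, the maps $\Sigma(\xi\otimes\cdot)$ are injective for all complex $\xi\neq0$. The union of their images is a cone of dimension at most $m+n-1$. After composing with a generic linear map to $\C^{m+n-1}$ they therefore remain injective. We obtain an $(m+n-1)\times m$ matrix of linear forms in $\xi$, whose maximal minors vanish simultaneously only at the origin. This is the expected codimension $n$, so the Eagon--Northcott complex is a minimal resolution \cite[Theorem A2.10]{Ei}. In particular the $\binom{m+n-1}{m}$ minors are linearly independent, and so they span all forms of degree $m$ in $\xi$. By Cramer's rule each minor, viewed as a differential operator, annihilates the solutions of $\Sigma(\partial r)=0$. Hence all derivatives of order $m$ of a solution vanish.
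\end{proof}

Fix $k\geq1$ with $\cK^k=0$. For $v\in V$ let $B_v$ be the standard horizontal vector field on $P$, and put
$$J=(T,R,\nabla R,\dots,\nabla^{k-1}R):\ P\longrightarrow Z=\Lambda^3V\oplus\bigoplus_{j<k}V^{\otimes j}\otimes\cR .$$

\begin{theorem}\label{moduli}
Assume $\cK^k=0$. There are polynomial vector fields $F_v$ on $Z$, linear in $v$, and an invariant real algebraic set $\cX\subset Z$, with the following properties.
\begin{enumerate}
\item Every $G$-geometry satisfies $B_vJ=F_v(J)$. In particular $\nabla^kR$ is a universal polynomial in $T,R,\dots,\nabla^{k-1}R$.
\item $J$ induces a bijection between the isomorphism classes of germs of $G$-geometries and $\cX/G$. Hence $G$-geometries are finitely determined.
\item Two complete simply connected $G$-geometries on which $J$ takes a common value are globally isomorphic.
\item A $G$-geometry is locally homogeneous if and only if one value $J_0$ of $J$ satisfies $F_v(J_0)\in\g\cdot J_0$ for all $v$.
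\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{nablaT}, each $\nabla^jT$ with $j\leq k$ is a polynomial in $J$. By \eqref{ricci}, the tensor $\nabla^kR$ is symmetric in its $k$ derivative arguments up to a polynomial in $J$. Differentiating \eqref{sigmaR} $k-1$ times shows that $(1\otimes\Sigma)\nabla^kR$ is also a polynomial in $J$. So $\Phi(\nabla^kR)$ is a polynomial in $J$, for an equivariant linear map $\Phi$ whose kernel is $\cK^k=0$. Apply an equivariant left inverse of $\Phi$. Together with \eqref{nablaT} this defines $F_v$, equivariantly in $v$ and $J$.

(2) Fix a frame $u\in P$ with $J(u)=J_0$, and use the section $x\mapsto\exp(B_x)u$ over normal coordinates $x\in V$. By (1), the value $J(x)$ is the image of $J_0$ under the time one flow of $F_x$. It is analytic in $(x,J_0)$ for small $x$. For $y\in V$ put $\Theta(s)=\theta_{sx}(sy)$ and $\gamma(s)=\Gamma_{sx}(sy)$. In this gauge $\theta_{sx}(x)=x$ and $\Gamma_{sx}(x)=0$, so \eqref{streq} gives
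\begin{equation}\label{ode}
\Theta'=y+\gamma x+T_{sx}(x,\Theta),\qquad\gamma'=R_{sx}(x,\Theta),\qquad\Theta(0)=0,\quad\gamma(0)=0 .
\end{equation}
Thus $\theta$ and $\Gamma$ are analytic, and they are determined by $J_0$.

For an arbitrary $J_0\in Z$, the same flow and the equations \eqref{ode} define analytic germs $J(x)$, $\theta$, $\Gamma$, with $\theta$ a coframe. Their Taylor coefficients are polynomials in $J_0$. The point $J_0$ comes from a $G$-geometry if and only if these germs satisfy \eqref{streq} and $\pi T=0$, and the covariant derivatives of $R$ at the origin are the components of $J_0$. These are countably many polynomial equations for $J_0$. They define $\cX$, and by Hilbert's basis theorem finitely many of them suffice. Finally, $J(u)$ depends only on the $(k+1)$-jet of an adapted coframe.

(3) The local isomorphism given by (2) extends to a global isometry, since the metrics are analytic \cite[Ch.~VI, Corollary 6.4]{KN}. By analyticity this isometry preserves $\nabla$, and hence it preserves the $G$-structures.

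(4) By (2), local homogeneity means that $J(P)$ is a single orbit. By (1) and equivariance, this holds if and only if the fields $F_v$ are tangent to the orbit of $J_0$ at $J_0$.
\end{proof}

\subsection{Small torsion}
On complete manifolds, rigidity turns the equation $\nabla R=0$ of Berger and Simons into an inequality. No bound on the curvature is assumed.

\begin{theorem}\label{estimate}
Let $G$ be rigid. There are constants $C>0$ and $0<\alpha\leq1$ such that every complete $G$-geometry with $|T|\leq\tau$ satisfies, at each point,
$$|\nabla R|\leq C\,\tau^\alpha\big(\tau+|R|^{1/2}\big)^{3-\alpha}.$$
If moreover $G$ does not contain the holonomy group of any non-flat symmetric space of dimension $n$, then $|R|\leq C\tau^2$.
\end{theorem}
\begin{proof}
Take $k\geq2$ and put $\|J\|=|T|+\sum_{j<k}|\nabla^jR|^{1/(j+2)}$. Multiplying the metric by $\lambda^2$ divides $\|J\|$ by $\lambda$. The set $S=\{J_0\in\cX:\|J_0\|=1\}$ is compact and semialgebraic. For small $\delta>0$ the germs $J(x)$ are defined on $|x|\leq\delta$ for all $J_0$ near $S$, and
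$$N(J_0)^2=\int_{|x|\leq\delta}|T(x)|^2\,dx$$
is an analytic function of $J_0$.

If $J_0\in S$ and $N(J_0)=0$, the corresponding germ is torsion-free. Its holonomy algebra is then a sum of ideals, each acting irreducibly on a subspace and trivially on the complement. None of them is transitive on its sphere, because $G$ is rigid. By the Berger--Simons theorem the germ is locally symmetric. So $\nabla R=0$, and $R\neq0$ since $J_0\neq0$. Compactness and \L ojasiewicz's inequality \cite[Theorem 6.4]{BM} now give, on $S$,
$$N+|R|^{1/2}\geq c>0,\qquad|\nabla R|\leq CN^\alpha .$$
Under the additional hypothesis $N$ has no zero on $S$, so we may take $N\geq c$.

At a point of a complete geometry where $\lambda=\|J\|>0$, rescale the metric so that $J\in S$. The geodesics of $\nabla$ are those of the metric, so the fields $B_v$ are complete and $N\leq C\tau/\lambda$. Scaling back we get $\lambda\leq C(\tau+|R|^{1/2})$ and $|\nabla R|\leq C\tau^\alpha\lambda^{3-\alpha}$. Under the additional hypothesis we get $\lambda\leq C\tau$.
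\end{proof}

\section{Analogs of selfduality}\label{sself}

The bound in Proposition \ref{finite} is usually far from sharp. We now give a criterion for $\cK^1=0$. When it holds, $\nabla R$ is a polynomial in $T$ and $R$, and the geometry is determined by the values of $T$ and $R$ at one point.

Using an invariant scalar product on $\g$, define $\mu(x,y)\in\g_\C$ by $\la\mu(x,y),A\ra=\la Ax,y\ra$. Let $V^\circ\subset V_\C$ be the set of $x$ for which $A\mapsto Ax$ is injective on $\g_\C$. Equivalently, $\mu(x,\cdot)$ is onto.

\begin{proposition}\label{K1}
Assume that
\begin{itemize}
\item[(i)] the complement of $V^\circ$ has codimension at least two;
\item[(ii)] there are $x,y\in V_\C$ with $\mu(x,y)=0$ such that $(A,B)\mapsto Ax+By$ is injective on $\g_\C\oplus\g_\C$.
\end{itemize}
Then $\cK^1=0$.
\end{proposition}
\begin{proof}
Let $r\in\cK^1$, and put $D(z;x,y)=\partial_zr(x,y)$ and $E(x,y)=D(x;x,y)$. Since $\cyc D(z;x,y)=0$, the tensor $D$ is recovered from $E$ by
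\begin{equation}\label{DE}
3D(z;x,y)=\tfrac{d}{ds}\big|_{s=0}\big(E(x+sz,y)-E(y+sz,x)\big).
\end{equation}
The 1-form $L(r)$ is closed, so there is a 3-form $t$ on $V$ with $\cyc r(x,y)z=\cyc\partial_xt(y,z)$. Pairing this with $x$ and with $y$ gives
\begin{align*}
\partial_xt(x,y,z)&=\la r(x,y)z,x\ra+\la r(z,x)y,x\ra,\\
\partial_yt(x,y,z)&=\la r(x,y)z,y\ra+\la r(y,z)x,y\ra .
\end{align*}
Equating the mixed derivatives, and using $\cyc D=0$, we get
\begin{equation}\label{star}
\la E(x,y)y+E(y,x)x,z\ra+\la D(z;x,y),\mu(x,y)\ra=0 .
\end{equation}

The set $\mathcal C=\{(x,y):x\in V^\circ,\ \mu(x,y)=0\}$ is a vector bundle over $V^\circ$, hence irreducible. The pairs as in (ii) form a dense open subset $\mathcal C^\circ$ of it. By \eqref{star}, $E$ vanishes on $\mathcal C^\circ$, and so on $\mathcal C$. Therefore $E(x,y)=c(x)\mu(x,y)$, where $c:V^\circ\to\mathrm{End}\,\g_\C$ is regular and homogeneous of degree one. By (i) it extends to a linear map on $V_\C$. Now \eqref{DE} reads
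$$3D(z;x,y)=2c(z)\mu(x,y)+c(x)\mu(z,y)-c(y)\mu(z,x).$$
With $\mu=\mu(x,y)$ and $\tilde c=c-\frac13c^t$, the identity \eqref{star} becomes
$$\la(\tilde c(x)\mu)y-(\tilde c(y)\mu)x,z\ra+\tfrac23\la c(z)\mu,\mu\ra=0 .$$
Take $(x,y)\in\mathcal C^\circ$ and replace $y$ by $y+sy'$, where $\nu=\mu(x,y')\in\g_\C$ is arbitrary. The terms of first order in $s$ give $(\tilde c(x)\nu)y=(\tilde c(y)\nu)x$, so $\tilde c(x)=0$. This holds for a dense set of $x$. Hence $c=\frac13c^t=\frac19c$, and $D=0$.
\end{proof}

\begin{corollary}\label{large}
If $G$ is irreducible and $n\geq6(\dim G)^2$, then a $G$-geometry is locally determined by its torsion and curvature at one point.
\end{corollary}
\begin{proof}
Put $d=\dim G$ and let $0\neq A\in\g_\C$. The conjugates of $A$ span an ideal, so the images of at most $d$ of them span a nonzero submodule of $V_\C$. This submodule has dimension at least $n/2$, so $A$ has rank at least $3d$. The union of the kernels over $\mathbb P\g_\C$ has codimension at least $2d+1$, which gives (i). Let $x\in V^\circ$. Each $B\neq0$ induces a map $(\g_\C x)^\perp\to V_\C/\g_\C x$ of rank at least $d$. The kernels of these maps cannot cover $(\g_\C x)^\perp$, and any $y$ outside them gives (ii).
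\end{proof}

We return to dimension nine. Here $G=\SO(3)_L\times\SO(3)_R$ acts on $3\times3$ matrices by left and right multiplication. The nearly integrable structures of \cite{FN} are the $G$-geometries. Their curvature splits as $\Omega^++\Omega^-$, and the analogs of selfduality are those with $\Omega^+=0$ and $\Omega^-\neq0$.

\begin{theorem}\label{nine}
Every nearly integrable $\SO(3)\times\SO(3)$ structure in dimension nine is analytic. The germs of these structures are classified by the $G$-orbits in a finite dimensional real algebraic set. A structure with $\Omega^+=0$ is locally determined by the $192$ components of $T$ and $\Omega^-$ in one adapted frame.
\end{theorem}
\begin{proof}
The group $G$ has dimension six, and the dimension of each of its nonzero orbits is smaller than that of $S^8$. A root vector of $\g_\C$ has rank six and the centre is trivial, so the proof of Lemma \ref{ranktwo} shows that $\g_\C$ has no element of rank two. Thus $G$ contains neither $\SO(2)$ nor $\SU(2)$, and it is too small to contain $\Spin(6)$. So $G$ is rigid, and Theorem \ref{moduli} applies. Also $\g^\wedge=0$, by Theorem \ref{stht}.

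If $\Omega^+=0$, then locally the connection reduces to an $\SO(3)_R$-structure through any given adapted frame. We check (i) and (ii) for $\SO(3)_R$. A nonzero complex skew $3\times3$ matrix has rank two. So the complement of $V^\circ$ consists of matrices of rank at most one, and has codimension at least four. For (ii) take $x=I$ and $y=\mathrm{diag}(1,2,3)$. These are symmetric, so $\mu(x,y)=0$. If $A+yB=0$ with $A,B$ skew, then $B$ commutes with $y$, so $B=A=0$. Hence Theorem \ref{moduli} holds for $\SO(3)_R$ with $k=1$, and $\dim Z=84+36\cdot3=192$.
\end{proof}

\begin{remark}
Rigidity does not imply local homogeneity. The flat connection with skew torsion on $S^7\times\R^2$ defines a nearly integrable $\SO(3)\times\SO(3)$ structure with $\Omega^\pm=0$. In a parallel frame its torsion sweeps out a 7-dimensional manifold, as the formula in \cite[Section 4]{AF} shows. This cannot lie in one orbit of a 6-dimensional group.
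\end{remark}

\section{Examples of flexible geometries}

If $H\subset G$, every $H$-geometry defines a $G$-geometry, and we may also multiply by a flat factor. So it suffices to give examples for the four groups \eqref{models}. For $\SO(2)$ and $\SU(2)$ they are the familiar conformally flat ones.

\begin{proposition}\label{exreal}
For $\SO(2)$, $\SU(2)$ and $\Spin(9)$ there are geometries depending on an arbitrary smooth function of one variable. Some of them are flat on a half-space, but not flat near any point of its boundary.
\end{proposition}
\begin{proof}
Suppose that $e\in V$ is a unit vector, and that $a:V\to\g$ is linear, with $a_e=0$ and $a_vv\in\R e$ for $v\perp e$. Suppose also that the endomorphism $hv=a_ve$ is symmetric and nonzero. For a smooth function $f$ of $t=\la e,x\ra$ put
$$\theta=\exp(f(t)h)\,dx,\qquad\Gamma=f'(t)\,a_\theta .$$
Then $d\theta=f'\,dt\wedge h\theta$, and for $v,w\perp e$ the torsion is
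$$T(e,v)=f'(hv-a_ve)=0,\qquad T(v,w)=f'(a_vw-a_wv).$$
The last vector is orthogonal to $e$, because $h$ is symmetric, and $\la a_vw,u\ra$ is alternating on $e^\perp$. So $T$ is totally skew. If $hv=\lambda v$ with $\lambda\neq0$, the plane spanned by $e$ and $v$ has sectional curvature $-(e^{\lambda f})''/e^{\lambda f}$. Taking $f=0$ for $t\leq0$ and $f>0$ for $t>0$ gives the last statement.

For $\SO(2)$ take $a_v=e\wedge v$. For $\SU(2)$ take $V=\mathbb H$, $e=1$, and let $a_v$ be left multiplication by $v\in\mathrm{Im}\,\mathbb H$.

For $\Spin(9)$ take $V=\mathbb O\oplus\mathbb O$. Then $\mathfrak{spin}(9)$ consists of the skew maps which normalize the span of the Clifford system
$$P_0(x,y)=(x,-y),\qquad P_u(x,y)=(\bar uy,ux),\quad u\in\mathbb O .$$
It contains $P_uP_0$. For $s\in\mathrm{Im}\,\mathbb O$ it also contains $X_s(x,y)=(sx+xs,ys)$. Indeed $[X_s,P_0]=0$, and $[X_s,P_u]=-P_{us}$ by the alternative law $(ux)s+(us)x=u(xs+sx)$. Put $e=(1,0)$, and for $v=(s,u)\perp e$ put $a_v=P_uP_0-X_s$. Then
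$$a_vv=(2|s|^2-|u|^2,\,0),\qquad a_ve=(-2s,u),$$
as required.
\end{proof}

The remaining example is a torus bundle over flat space, in the spirit of \cite{GP}.

\begin{proposition}\label{excomplex}
For $\Spin(6)$ there are geometries depending on an arbitrary holomorphic function of one variable. For every $N\geq1$, one of them has an adapted coframe with the same $N$-jet at the origin as $dx$, and is not flat in any neighbourhood of the origin.
\end{proposition}
\begin{proof}
Write $V=U\oplus W$, with $U_\C=\C^4\oplus(\C^4)^*$ and $W_\C=\Lambda^2\C^4$. Let $\varepsilon_1,\dots,\varepsilon_4$ be a basis of $\C^4$, and put $\xi=\varepsilon_4$ and $w_i=\varepsilon_i\wedge\varepsilon_4$. The three matrix units $\varepsilon_j\mapsto\varepsilon_4$, $j\leq3$, belong to $\g_\C=\mathfrak{sl}(4,\C)$. On $U_\C$ they act as 2-forms divisible by $\xi$. On $W_\C$ they act as nonzero multiples of $w_2\wedge w_3$, $w_1\wedge w_3$ and $w_1\wedge w_2$. So for $\sigma=w_1\wedge w_2\wedge w_3$ there is a map $c:W_\C\to U_\C$ such that $a_w=\xi\wedge c(w)+\sigma_w$ lies in $\g_\C$ for all $w$, and $\xi\wedge c\neq0$.

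Extend $a$ and $c$ by zero on $U_\C$. For a holomorphic function $f$ of $\zeta=\la\xi,x\ra$ put
$$\theta=dx+\mathrm{Re}\big(f(\zeta)\,c^tdx\big),\qquad\Gamma=\mathrm{Re}\big(f'(\zeta)\,a_\theta\big).$$
The only nonzero component of $d\theta$ is $\la d\theta(u,u'),w\ra=\mathrm{Re}\,f'\la a_wu,u'\ra$, for $u,u'\in U$ and $w\in W$. Hence the nonzero components of the torsion are
\begin{gather*}
T(u,u',w)=T(w,u,u')=-T(u,w,u')=\mathrm{Re}\,f'\la a_wu,u'\ra,\\
T(w,w',w'')=2\,\mathrm{Re}\,f'\sigma(w,w',w''),
\end{gather*}
and $T$ is totally skew. The projection to the flat space $U$ is a Riemannian submersion. By O'Neill's formula, the plane of orthonormal horizontal vectors $u,u'$ has curvature $-\frac34|d\theta(u,u')|^2$. Now take $f=\zeta^{N+1}$.
\end{proof}

Putting everything together we obtain the classification.

\begin{theorem}\label{main}
Let $G\subset\SO(n)$, $n\geq2$, be compact and connected.
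\begin{enumerate}
\item $G$-geometries are finitely determined if and only if $G$ contains none of $\SO(2)$, $\SU(2)$, $\Spin(6)$. In this case their germs are classified by the $G$-orbits in a real algebraic set.
\item All $G$-geometries are analytic if and only if $G$ contains none of $\SO(2)$, $\SU(2)$, $\Spin(9)$.
\item If $G$ is irreducible, then each of these two properties holds if and only if $G$ is not transitive on the unit sphere.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions in (1) and (2) are sufficient by Proposition \ref{finite} and Theorems \ref{moduli} and \ref{analytic}. They are necessary by Propositions \ref{exreal} and \ref{excomplex}. A transitive group violates both conditions, by the list in Section \ref{sinv}. If $G$ is irreducible and not transitive, Case 1 in the proof of Theorem \ref{pairs} shows that all characteristic pairs are trivial. This is all that is used in Proposition \ref{finite}. So Theorem \ref{moduli} applies, and its proof gives both finite determinacy and analyticity.
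\end{proof}

In the language of holonomy this reads as follows.

\begin{corollary}
Let $\nabla$ be a metric connection with totally skew-symmetric torsion on a connected manifold $(M,g)$. Assume that its restricted holonomy group $G$ is irreducible and not transitive on the unit sphere. Then $g$ is real analytic, and it belongs locally to a finite dimensional family which depends only on $G$. The same holds for $\nabla$ unless $G$ acts by the adjoint representation of a simple Lie algebra. In that case $\nabla$ differs from the characteristic connection by a function times the Cartan 3-form.
\end{corollary}
\begin{proof}
A connected irreducible subgroup of $\SO(n)$ is closed \cite[Appendix 5]{KN}. Apply Theorem \ref{main} to the holonomy reduction over the universal cover of $M$, and use Theorem \ref{stht} to compare $\nabla$ with the characteristic connection.
\end{proof}

\end{document}
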